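\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs,esint,enumitem}
\usepackage[textwidth=15cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\ubd}{u_{\mathrm{bd}}}
\renewcommand{\d}{\,\mathrm{d}}

\title{A short proof of H\"older regularity and convergence\\
for a non-local model of nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

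\begin{document}
\maketitle

\begin{abstract}
Canevari and Taylor proved that minimisers of a mean-field free energy are
H\"older continuous on balls of small energy, uniformly in the large-domain
limit, and deduced locally uniform convergence off the singular set of the
limit map. We give a short, self-contained proof of both results. It uses one
explicit comparison map, obtained by mollifying the minimiser inside a
well-chosen sphere and projecting onto the ground-state manifold. No
Luckhaus-type lemma is needed. The proof also gives more: a finite second
moment is the only decay required of the interaction kernel, which answers a
question left open by Canevari and Taylor.
\end{abstract}

\section{Introduction}

\subsection{Variational models of nematic order}

A nematic liquid crystal is a fluid of rod-like molecules which tend to point
in a common direction, although their positions are disordered. It can be
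modelled at several levels of detail. In the Oseen--Frank theory, a
configuration is a map into a manifold~$\NN$ of ground states, and its energy
is quadratic in the gradient. The Landau--de Gennes theory replaces the
constraint by a potential that vanishes on~$\NN$. The mean-field theories of
Onsager and Maier--Saupe contain no gradients at all, and order results from a
balance between entropy and pair interactions. After reduction to an order
parameter $u\colon\R^3\to\R^m$ and rescaling (see~\cite[Section~1.2]{CT}), the
mean-field energy of a sample~$\Omega$ reads
\begin{equation}\label{meanfield}
 \frac1{\eps^2}\int_\Omega\psi_s(u)
 -\frac1{2\eps^2}\int_{\R^3\times\R^3}K_\eps(x-y)u(x)\cdot u(y)\d x\d y,
 \qquad K_\eps(z):=\eps^{-3}K(z/\eps).
\end{equation}
Here $\psi_s$ is a convex singular potential, such as that of Ball and
Majumdar~\cite{BM}, and $\eps$ is the ratio of the interaction range to the
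size of the sample.

In a large sample, both finer models reduce to one of Oseen--Frank type. For
Landau--de Gennes minimisers, uniform convergence away from the defects was
proved by Majumdar and Zarnescu~\cite{MZ} for one elastic constant, and by
Contreras and Lamy~\cite{CL} for anisotropic energies. For mean-field
energies, the limit was identified by Liu and Wang~\cite{LW} and by
Taylor~\cite{T}. Canevari and Taylor~\cite{CT} then obtained a small-energy
H\"older estimate, uniform in~$\eps$, and with it locally uniform convergence.
Theirs is the only earlier proof of this estimate known to us.

\subsection{Simplification of the proof}

We keep the outline of~\cite{CL,CT}. At large scales the energy decays, by a
blow-up to the tangent space of~$\NN$ in the manner of Hardt, Kinderlehrer and
Lin~\cite{HKL} and Luckhaus~\cite{L}. At small scales one uses the
Euler--Lagrange equation. We replace the three most laborious parts
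of~\cite{CT}.

The first is the comparison map. In~\cite{CT} it is glued from four pieces,
by means of a variant of Luckhaus' lemma and several estimates on the
interactions between the pieces. We simply mollify the minimiser with a
variable radius and project the result onto~$\NN$. This device is due to Schoen
and Uhlenbeck~\cite{SU}, who relied on a monotonicity formula to keep the
mollified map near~$\NN$. No such formula is available here, but in three
dimensions it is enough to choose the bounding sphere by the one-dimensional
maximal inequality. This is a form of the familiar fact that small-scale
averages of an $\NN$-valued $H^1$ map on a surface stay
near~$\NN$~\cite{SU2,BN}. Since the kernel is integrable, the comparison map is
allowed to jump across the sphere, so no cut-off is needed.

The second concerns long-range interactions, which leave an error term in the
decay estimate of~\cite{CT}. We run the induction on scales for all centres at
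once. Long-range interactions are then controlled by short-range ones, a
principle known from the theory of convolution-type energies~\cite{AABPT}, and
the error term disappears.

The third is the passage to small scales. Our decay estimate can be iterated
down to scale~$\eps$. Below that scale the elementary Lipschitz bound suffices,
and the $W^{1,p}$ estimates of~\cite{CT} at intermediate scales are not needed.

Lemmas~\ref{lem:Lip}--\ref{lem:dq} are versions of estimates from~\cite{T,CT}
(for the last one, see also~\cite{BBM}). We include their proofs, and no result
from these papers is assumed.

\section{Technical assumptions and main results}

Throughout, $\Omega\subseteq\R^3$ is a smooth bounded domain and all maps are
measurable.

\paragraph*{The kernel.}
The values of~$K$ are symmetric $m\times m$ matrices, and $g(z)$ denotes the
smallest eigenvalue of~$K(z)$. We assume the following.
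\begin{enumerate}[label=(K\textsubscript{\arabic*}),
                  ref=K\textsubscript{\arabic*},itemsep=0pt]
 \item\label{K1} $K$ is of class $W^{1,1}$ on~$\R^3$.
 \item\label{K2} $K(-z)=K(z)$ almost everywhere.
 \item\label{K3} $g\ge0$ a.e., and $g\ge k_*>0$ a.e.\ on some annulus
  $B_{\rho_2}\setminus B_{\rho_1}$, $0<\rho_1<\rho_2$.
 \item\label{K4} $\int_{\R^3}g(z)(1+|z|^2)\d z<+\infty$.
 \item\label{K5} For some constant~$C$, all eigenvalues of $K(z)$ are at most
  $Cg(z)$, for a.e.~$z$.
\end{enumerate}

\paragraph*{The potential.}
Our hypotheses on~$\psi_s$ are those of~\cite{CT}. They involve the bulk
potential
\[
 \psi_b(y):=\psi_s(y)-\frac12\Big(\int_{\R^3}K\Big)y\cdot y+c_0,
\]
with $c_0$ chosen so that $\inf\psi_b=0$.
\begin{enumerate}[label=(H\textsubscript{\arabic*}),
                  ref=H\textsubscript{\arabic*},itemsep=0pt]
 \item\label{H1} $\psi_s$ is convex on~$\R^m$, with values in
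  $(-\infty,+\infty]$.
 \item\label{H2} $\QQ:=\{\psi_s<+\infty\}$ is a bounded open neighbourhood
  of~$0$, on which $\psi_s$ is~$C^2$.
 \item\label{H3} $\nabla^2\psi_s\ge c\,\mathrm{Id}$ on~$\QQ$, for some $c>0$.
 \item\label{H4} $\psi_s(y)\to+\infty$ when $y$ approaches~$\partial\QQ$.
 \item\label{H5} $\NN:=\{\psi_b=0\}$ is a smooth, connected, compact
  submanifold of~$\QQ$ with no boundary.
 \item\label{H6} At each point of~$\NN$, the Hessian of~$\psi_b$ is positive
  definite on the normal space.
\end{enumerate}

\paragraph*{The minimisation problem.}
Fix $\ubd\in H^1(\R^3,\R^m)$ with values a.e.\ in~$\QQ$ and such that
$\ubd\in\NN$ a.e.\ in~$\Omega$. The admissible class~$\A$ consists of the maps
$u\colon\R^3\to\QQ$ with $\psi_s(u)\in L^1(\Omega)$ and $u=\ubd$ a.e.\
outside~$\Omega$. Write
\[
 k_\eps[u](x,y):=\frac1{4\eps^2}K_\eps(x-y)\big(u(x)-u(y)\big)
 \cdot\big(u(x)-u(y)\big).
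\]
For $u\in L^2(\R^3,\QQ)$, expanding the square shows that
\begin{equation}\label{energy}
 E_\eps(u):=\int_{\R^3\times\R^3}k_\eps[u]+\frac1{\eps^2}\int_\Omega\psi_b(u)
\end{equation}
differs from~\eqref{meanfield} by a finite term that does not depend
on~$u|_\Omega$. Thus the two functionals have the same minimisers in~$\A$. For
a bounded open set~$G$ with complement~$G^c$, we use two localised energies:
\[
 F_\eps(u,G):=\int_{G\times G}k_\eps[u]+\frac1{\eps^2}\int_G\psi_b(u),\qquad
 E_\eps(u,G):=\int_{(G^c\times G^c)^c}k_\eps[u]+\frac1{\eps^2}\int_G\psi_b(u).
\]
We call $u\colon\R^3\to\QQ$ a \emph{local minimiser of $E_\eps$ in~$G$} if
$E_\eps(u,G)\le E_\eps(\xi,G)$ for all $\xi\colon\R^3\to\QQ$ that agree
with~$u$ outside~$G$. This property passes to open subsets of~$G$, and
minimisers in~$\A$ are local minimisers in~$\Omega$.

The limit problem is to minimise
\begin{equation}\label{limit}
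 E_0(w):=\int_\Omega W(\nabla w),\qquad
 W(A)=LA\cdot A:=\frac14\int_{\R^3}K(z)Az\cdot Az\d z,
\end{equation}
among $\NN$-valued $H^1$ maps with the same trace as~$\ubd$, that is, in the
class
\[
 \A_0:=\{w\in\A\cap H^1(\R^3,\R^m)\colon w\in\NN\text{ a.e.\ in }\Omega\}.
\]
By~\eqref{K3}--\eqref{K5}, $W$ is a positive definite quadratic form on
$\R^{m\times3}$, and $L$ denotes the associated symmetric tensor. The singular
set of a minimiser~$u_0$ is
\[
 S[u_0]:=\Big\{x\in\Omega\colon
 \liminf_{\rho\to0}\rho^{-1}\int_{B_\rho(x)}|\nabla u_0|^2>0\Big\}.
\]

\paragraph*{Main results.}
Assumptions \eqref{K1}--\eqref{K5} and \eqref{H1}--\eqref{H6} are in force from
now on.

\begin{mainthm}[Uniform $\eta$-regularity]\label{th:A}
 There are $\eta,\eps_*,M>0$, depending only on $K$ and~$\psi_s$, with the
 following property. If $0<\eps<\eps_*r_0$ and $u$ is a local minimiser
 of~$E_\eps$ in $B_{r_0}(x_0)$, then
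 \[
  r_0^{-1}F_\eps(u,B_{r_0}(x_0))\le\eta^2
  \qquad\Longrightarrow\qquad
  r_0^{1/6}\,[u]_{C^{1/6}(B_{r_0/2}(x_0))}\le M.
 \]
 In particular, this applies to all minimisers in~$\A$ and all balls
 $B_{r_0}(x_0)\subseteq\Omega$.
\end{mainthm}

\begin{mainthm}\label{th:B}
 For each $\eps>0$, let $u_\eps$ minimise $E_\eps$ in~$\A$. Every sequence
 $\eps\to0$ has a subsequence along which $u_\eps$ converges to a
 minimiser~$u_0$ of $E_0$ in~$\A_0$, both in $L^2(\Omega)$ and locally
 uniformly in $\Omega\setminus S[u_0]$.
\end{mainthm}

\begin{remark}
 The main theorems of~\cite{CT} are these statements for minimisers in~$\A$,
 with an unspecified H\"older exponent and two further hypotheses:
 $\int g|z|^q<+\infty$ for some $q>7/2$, and $\int|\nabla K||z|^\nu<+\infty$
 for some $\nu>1$. Whether these can be weakened was left open
 in~\cite[Remark~2.4]{CT}. We use neither, so kernels that decay
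 like~$|z|^{-6}$, as dispersion forces do, are now allowed. We do not claim
 that the exponent~$1/6$ is optimal.
\end{remark}

\section{Preliminary results}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $K$
and~$\psi_s$. Replacing $K$ by $\rho_2^3K(\rho_2\,\cdot)$ and $\eps$ by
$\rho_2\eps$ only multiplies the energies by a constant, so we assume
$\rho_2=1$. Set
\[
 D_\eps^zu(x):=\frac{u(x+\eps z)-u(x)}\eps,\qquad
 |y|_z^2:=\frac14K(z)y\cdot y,\qquad
 \|f\|_{z,G}^2:=\int_G|f(x)|_z^2\d x.
\]
By~\eqref{K5}, $|y|_z^2$ is comparable to $g(z)|y|^2$. We work with the energy
densities
\[
 e^\nl_\eps(u):=\int_{\R^3}|D_\eps^zu|_z^2\d z,\qquad
 e_\eps(u):=e_\eps^\nl(u)+\eps^{-2}\psi_b(u).
\]
The substitution $y=x+\eps z$ gives
\begin{equation}\label{sandwich}
 F_\eps(u,G)\le\int_Ge_\eps(u)\le E_\eps(u,G)
 =\int_{\R^3}\|D_\eps^zu\|^2_{z,\,G\cup(G-\eps z)}\d z
 +\frac1{\eps^2}\int_G\psi_b(u).
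\end{equation}
Replacing $(u,\eps,G)$ by $(u(x_0+\rho\,\cdot),\eps/\rho,(G-x_0)/\rho)$ divides
each of these quantities by~$\rho$, and preserves local minimality.

Fix $\pi\in C^\infty_c(\R^m,\R^m)$ equal to the nearest-point projection
onto~$\NN$ in a neighbourhood of~$\NN$. For $a\in\NN$, the matrix
$\nabla\pi(a)$ is the orthogonal projection onto the tangent space~$T_a\NN$.
We have
\begin{equation}\label{nondeg}
 |y-\pi(y)|^2\lesssim\dist^2(y,\NN)\lesssim\psi_b(y)\qquad\text{for }y\in\QQ.
\end{equation}
Indeed, $y-\pi(y)$ is Lipschitz and vanishes on~$\NN$. The second inequality
follows near~$\NN$ from~\eqref{H6} and Taylor's formula. Away from~$\NN$, it
holds because $\QQ$ is bounded and, by~\eqref{H4}, $\psi_b$ has a positive
lower bound there.

Besides basic facts on Sobolev spaces, we use three classical results.
\begin{enumerate}[label=(C\textsubscript{\arabic*}),
                  ref=C\textsubscript{\arabic*}]
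 \item\label{C1} \emph{The maximal inequality} \cite[Theorem~7.4]{R}. If
 $f\in L^1(\R)$ and $\alpha>0$, the set of~$r$ with
 $\sup_{t>0}\frac1{2t}\int_{r-t}^{r+t}|f|>\alpha$ has measure at most
 $3\|f\|_{L^1}/\alpha$.

 \item\label{C2} \emph{The interior estimate for elliptic systems with constant
 coefficients} \cite[Section~III.2]{G}. Let $T\subseteq\R^m$ be a linear
 subspace. If $v\in H^1(B_{1/2},T)$ satisfies $\int L\nabla v\cdot\nabla\zeta=0$
 for all $\zeta\in C_c^\infty(B_{1/2},T)$, then
 \[
  \int_{B_\theta}W(\nabla v)\le C_L\theta^3\int_{B_{1/2}}W(\nabla v)
  \qquad\text{for }0<\theta\le1/2.
 \]
 The constant $C_L$ depends only on $m$ and the ellipticity bounds of~$L$.

 \item\label{C3} \emph{Campanato's criterion} \cite[Section~III.1]{G}. Let $u$
 be continuous on~$B_1$ and $\mu\in(0,1)$. If
 $\fint_{B_t(x)}|u-\fint_{B_t(x)}u|^2\le H^2t^{2\mu}$ for all $x\in B_{1/2}$
 and $0<t\le1/4$, then $[u]_{C^\mu(B_{1/2})}\le C_\mu H$.
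\end{enumerate}

\subsection{The Euler--Lagrange equation}

\begin{lemma}\label{lem:Lip}
 A local minimiser of $E_\eps$ in~$G$ has a representative that satisfies
 $|u(x)-u(y)|\lesssim|x-y|/\eps$ for all $x,y\in G$.
\end{lemma}
\begin{proof}
 The sets $G_n:=\{x\in G\colon\dist(u(x),\partial\QQ)>1/n\}$ exhaust~$G$. If
 $\zeta$ is bounded and vanishes outside~$G_n$, then $u+s\zeta$ is a competitor
 for small~$|s|$. Differentiating its energy at $s=0$ gives
 $\int(\nabla\psi_s(u)-K_\eps*u)\cdot\zeta=0$. Hence
 $\nabla\psi_s(u)=K_\eps*u$ a.e.\ in~$G$. As $\QQ$ is convex and bounded,
 \eqref{H3} and~\eqref{K1} yield, for $x,y\in G$ outside a null set,
 \[
  c\,|u(x)-u(y)|\le|K_\eps*u(x)-K_\eps*u(y)|
  \lesssim\eps^{-1}\|\nabla K\|_{L^1}|x-y|.\qedhere
 \]
\end{proof}

\subsection{A Poincar\'e-type inequality}

Following~\cite{T}, fix an even function $\varphi\ge0$ in
$C_c^\infty(B_1\setminus\overline B_{\rho_1})$ with $\int\varphi=1$, and let
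$\varphi_t:=t^{-3}\varphi(\cdot/t)$. Given $u\colon\R^3\to\QQ$, put
\[
 U(x,t):=(\varphi_t*u)(x),\qquad
 \omega(x,t):=\min_{a\in\NN}\fint_{B_t(x)}|u-a|^2.
\]

\begin{lemma}\label{lem:Poincare}
 For every $u\colon\R^3\to\QQ$ we have
 \begin{equation}\label{pointwise}
  |\nabla(\varphi_\eps*u)|^2+\eps^{-2}|\varphi_\eps*u-u|^2
  \lesssim e^\nl_\eps(u)\qquad\text{a.e.\ in }\R^3,
 \end{equation}
 and, for all $x\in\R^3$ and $t\ge\eps$,
 \begin{equation}\label{Poincare}
  \dist^2(U(x,t),\NN)+t^2|\nabla_{x,t}U(x,t)|^2
  \lesssim\omega(x,t)\lesssim\frac1t\int_{B_t(x)}e_\eps(u).
 \end{equation}
\end{lemma}
\begin{proof}
 Since $\int\varphi=1$ and $\int\partial_i\varphi=0$,
 \[
  \varphi_\eps*u-u=\eps\int\varphi(z)D_\eps^zu\d z,\qquad
  \partial_i(\varphi_\eps*u)=-\int\partial_i\varphi(z)D_\eps^zu\d z.
 \]
 As $g\ge k_*$ on the support of~$\varphi$, the Cauchy--Schwarz inequality
 gives~\eqref{pointwise}.

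 For the first inequality in~\eqref{Poincare}, write $U-a=\varphi_t*(u-a)$ and
 note that $\varphi_t$, $t\nabla\varphi_t$ and $t\partial_t\varphi_t$ are
 supported in~$B_t$ and bounded by~$Ct^{-3}$. For the second, let $b$ be the
 mean of $\varphi_\eps*u$ on $B:=B_t(x)$. The usual Poincar\'e inequality
 and~\eqref{pointwise} give
 $\fint_B|u-b|^2\lesssim(\eps^2+t^2)\fint_Be_\eps(u)$. By~\eqref{nondeg},
 \[
  \dist^2(b,\NN)\le2\fint_B|u-b|^2+2\fint_B\dist^2(u,\NN)
  \lesssim t^2\fint_Be_\eps(u).
 \]
 It remains to take for~$a$ a point of~$\NN$ nearest to~$b$.
\end{proof}

\subsection{Bounds for the non-local term}

\begin{lemma}\label{lem:dq}
 Let $G\subseteq\R^3$ be open.
 \begin{enumerate}[label=(\roman*)]
  \item Let $\eps_j\to0$, and let $v_j\in L^\infty(\R^3,\R^m)$ converge in
  $L^2_{\mathrm{loc}}(G)$ to $v\in H^1(G,\R^m)$. Then
  $\int_GW(\nabla v)\le\liminf_j\int_Ge^\nl_{\eps_j}(v_j)$.
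  \item If $p\in H^1_{\mathrm{loc}}(\R^3,\R^m)$ and
  $q\in L^2_{\mathrm{loc}}(\R^3,\R^m)$, then for a.e.~$z$
  \[
   \|D_\eps^z(p+q)\|_{z,G}\le
   \sup_{0\le s\le1}\|(\nabla p)z\|_{z,\,G+s\eps z}
   +\frac2\eps\sup_{0\le s\le1}\|q\|_{z,\,G+s\eps z}.
  \]
 \end{enumerate}
\end{lemma}
\begin{proof}
 (i) For fixed~$z$, we have $D^z_{\eps_j}v_j\to(\nabla v)z$ as distributions
 on~$G$. Multiplying by $K(z)^{1/2}$ and using the lower semicontinuity of the
 $L^2$ norm, we get
 $\|(\nabla v)z\|^2_{z,G}\le\liminf_j\|D^z_{\eps_j}v_j\|^2_{z,G}$. Integrate
 in~$z$ and apply Fatou's lemma.

 (ii) Write $D_\eps^zp=\int_0^1\nabla p(\cdot+s\eps z)z\d s$ and
 $D^z_\eps q=\eps^{-1}(q(\cdot+\eps z)-q)$, and apply Minkowski's inequality.
\end{proof}

\subsection{Smoothing inside a good sphere}

The next lemma takes the place of Luckhaus' lemma. It passes from
$\varphi_\lambda*u$ to $\varphi_\eps*u$ across a thin shell, while staying
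close to~$\NN$.

\begin{lemma}\label{lem:smooth}
 Let $0<\eps\le\lambda\le1/12$ and $\eta>0$, and let $u\colon\R^3\to\QQ$
 satisfy $\int_{B_1}e_\eps(u)\le\eta^2$. There are a radius $r\in[1/2,3/4]$
 and a Lipschitz map $\tilde u\colon\R^3\to\R^m$ such that, with
 $\Sigma_t:=\{x\colon r-t<|x|<r+t\}$,
 \begin{enumerate}[label=(\roman*),itemsep=0pt]
  \item $\tilde u=\varphi_\lambda*u$ in $B_{r-2\lambda}$, and
  $\tilde u=\varphi_\eps*u$ outside~$B_r$;
  \item $\dist^2(\tilde u,\NN)\lesssim\eta^2/\lambda$ in~$B_r$;
  \item $\int_{\Sigma_{2\lambda}}\big(|\nabla\tilde u|^2+e_\eps(u)\big)
  \lesssim\lambda\eta^2$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Write $e:=e_\eps(u)$. Let $f(s):=\int_{\partial B_s}e$ for $0<s<1$ and $f:=0$
 elsewhere. By~\eqref{C1} with $\alpha=15\eta^2$, there is $r\in[1/2,3/4]$
 such that
 \begin{equation}\label{good}
  \int_{\Sigma_t}e\le30\,t\eta^2\qquad\text{for all }0<t\le1/4.
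 \end{equation}
 Define
 \[
  h(x):=\min\Big\{\lambda,\ \max\Big\{\eps,\frac{r-|x|}2\Big\}\Big\},\qquad
  \tilde u(x):=U(x,h(x)).
 \]
 Then $\tilde u$ is Lipschitz and (i) holds. Since $h\ge\eps$ and $h$ is
 $\frac12$-Lipschitz, \eqref{Poincare} gives
 \begin{equation}\label{utilde}
  \dist^2(\tilde u(x),\NN)+h(x)^2|\nabla\tilde u(x)|^2
  \lesssim\frac1{h(x)}\int_{B_{h(x)}(x)}e.
 \end{equation}
 If $|x|<r-2\lambda$, the right-hand side is at most $\eta^2/\lambda$. If
 $r-2\lambda\le|x|<r$, then $r-|x|\le2h(x)$, so
 $B_{h(x)}(x)\subseteq\Sigma_{3h(x)}$, and the right-hand side is at
 most~$90\eta^2$ by~\eqref{good}. This proves~(ii).

 If $|x-y|<h(x)$, then $\frac23h(y)\le h(x)\le2h(y)$. Hence
 $\int_{\{x\colon|x-y|<h(x)\}}h(x)^{-3}\d x\lesssim1$ for every~$y$, and
 \eqref{utilde} and Fubini's theorem give
 \[
  \int_{\Sigma_{2\lambda}}|\nabla\tilde u|^2
  \lesssim\int_{\Sigma_{2\lambda}}h(x)^{-3}\int_{B_{h(x)}(x)}e(y)\d y\d x
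  \lesssim\int_{\Sigma_{3\lambda}}e.
 \]
 Now (iii) follows from~\eqref{good}.
\end{proof}

\begin{remark}
 The proof of~(ii) is where the dimension matters. In~$\R^n$ the last factor
 $t^{-1}$ in~\eqref{Poincare} becomes $t^{2-n}$, which \eqref{good} compensates
 only for $n\le3$.
\end{remark}

\section{Proof of the main results}

\subsection{A decay lemma}

\begin{lemma}\label{lem:decay}
 There are $\theta\in(0,1/4]$ and $\delta\in(0,1)$, depending only on $K$
 and~$\psi_s$, with the following property. Let $0<\eta\le\delta$ and
 $0<\eps\le\delta\rho$, and let $u$ be a local minimiser of $E_\eps$
 in~$B_\rho(x_0)$ such that
 \[
  \int_{B_\rho(x)}e_\eps(u)\le\eta^2\rho
  \qquad\text{whenever }|x-x_0|\le\rho/\eta.
 \]
 Then $\int_{B_{\theta\rho}(x_0)}e_\eps(u)\le\theta^2\eta^2\rho$.
\end{lemma}

\begin{proof}
 Fix $\theta\in(0,1/4]$ with $C_L\theta<1$. By scaling, we take $x_0=0$ and
 $\rho=1$. If no~$\delta$ works, there are $\eps_j\to0$, $\eta_j\to0$ and local
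 minimisers $u_j$ of $E_{\eps_j}$ in~$B_1$ whose densities
 $e_j:=e_{\eps_j}(u_j)$ satisfy
 \begin{equation}\label{contra}
  \int_{B_1(x)}e_j\le\eta_j^2\quad\text{for }|x|\le1/\eta_j,
  \qquad\qquad\int_{B_\theta}e_j>\theta^2\eta_j^2.
 \end{equation}
 We pass to subsequences without relabelling, and take $j$ large.

 \setcounter{step}{0}
 \begin{step}[Blow-up]
  By~\eqref{Poincare} with $t=1$, there are $a_j\in\NN$ such that
  $v_j:=(u_j-a_j)/\eta_j$ is bounded in~$L^2(B_1)$. By~\eqref{pointwise},
  $\varphi_{\eps_j}*v_j-v_j\to0$ in $L^2(B_1)$ and $\varphi_{\eps_j}*v_j$ is
  bounded in~$H^1(B_1)$. So we may assume that $a_j\to a\in\NN$ and that
  $v_j\to v\in H^1(B_1,\R^m)$, in $L^2(B_1)$ and a.e. The maps
  \[
   \frac{u_j-\pi(u_j)}{\eta_j}
   =v_j-\frac{\pi(a_j+\eta_jv_j)-\pi(a_j)}{\eta_j}
  \]
  tend to~$0$ in $L^2(B_1)$ by~\eqref{nondeg}, and to $v-\nabla\pi(a)v$ a.e.
  Thus $v$ takes its values in $T:=T_a\NN$. Since
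  $e^\nl_{\eps_j}(v_j)\le\eta_j^{-2}e_j$, Lemma~\ref{lem:dq}(i) gives
  \begin{equation}\label{lower}
   \int_GW(\nabla v)\le\liminf_{j\to\infty}\eta_j^{-2}\int_Ge_j
   \qquad\text{for every open }G\subseteq B_1.
  \end{equation}
 \end{step}

 \begin{step}[The comparison map]
  Apply Lemma~\ref{lem:smooth} to~$u_j$ with
  \[
   \lambda_j:=\big(\eps_j+\eta_j+\|v_j-v\|_{L^2(B_1)}\big)^{1/2}\to0.
  \]
  We obtain maps $\tilde u_j$ and radii~$r_j$, and we may assume that
  $r_j\to r\in[1/2,3/4]$. Now fix $\zeta\in C_c^\infty(B_{1/2},T)$, and set
  $w:=v+\zeta$ and
  \[
   p_j:=\pi(\tilde u_j+\eta_j\zeta),\qquad
   \xi_j:=\begin{cases}p_j&\text{in }B_{r_j},\\
                       u_j&\text{outside }B_{r_j},\end{cases}
   \qquad q_j:=\xi_j-p_j.
  \]
  As $\eta_j^2/\lambda_j\to0$, Lemma~\ref{lem:smooth}(ii) shows that
  $\xi_j\in\NN$ in~$B_{r_j}$. So $\xi_j$ is a competitor for~$u_j$, and
  $\psi_b(\xi_j)=0$ in~$B_{r_j}$. Outside $B_{r_j}$ we have
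  $p_j=\pi(\varphi_{\eps_j}*u_j)$, and hence
  $|q_j|\lesssim|u_j-\pi(u_j)|+|u_j-\varphi_{\eps_j}*u_j|$.
  By~\eqref{nondeg} and~\eqref{pointwise},
  \begin{equation}\label{outside}
   |\nabla p_j|^2+\eps_j^{-2}|q_j|^2\lesssim e_j\qquad\text{outside }B_{r_j}.
  \end{equation}
  We claim that
  \begin{equation}\label{strong}
   \int_{B_{r_j+2\lambda_j}}\bigg(\Big|\frac{\nabla p_j}{\eta_j}-\nabla w\Big|^2
   +\Big|\frac{q_j}{\eps_j\eta_j}\Big|^2\bigg)\to0.
  \end{equation}
  The shell $B_{r_j+2\lambda_j}\setminus B_{r_j-2\lambda_j}$ contributes~$o(1)$.
  This follows from Lemma~\ref{lem:smooth}(iii), because the volume of the
  shell tends to zero and, a.e.\ in~$\R^3$,
  $|\nabla p_j|\lesssim|\nabla\tilde u_j|+\eta_j|\nabla\zeta|$ and
  $|q_j|^2\lesssim\eps_j^2e_j$. In $B_{r_j-2\lambda_j}$ we have $q_j=0$ and
  \[
   \eta_j^{-1}\nabla p_j=\nabla\pi(a_j+\eta_jw_j)\nabla w_j,
   \qquad w_j:=\varphi_{\lambda_j}*v_j+\zeta.
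  \]
  Here $w_j\to w$ in $H^1(B_{3/4})$, since $\varphi_{\lambda_j}*v\to v$ in that
  space and
  \[
   \|\varphi_{\lambda_j}*(v_j-v)\|_{H^1(B_{3/4})}
   \lesssim\lambda_j^{-1}\|v_j-v\|_{L^2(B_1)}\le\lambda_j.
  \]
  The matrices $\nabla\pi(a_j+\eta_jw_j)$ are uniformly bounded and converge in
  measure to $\nabla\pi(a)$. So the product converges in $L^2(B_{3/4})$ to
  $\nabla\pi(a)\nabla w=\nabla w$, and \eqref{strong} follows.

  Combining \eqref{strong} inside $B_{r_j}$ with \eqref{outside}
  and~\eqref{contra} outside, we also find $C_\zeta$, independent of~$j$,
  such that
  \begin{equation}\label{bounded}
   \int_{B_1(x)}\big(|\nabla p_j|^2+\eps_j^{-2}|q_j|^2\big)\le C_\zeta\eta_j^2
   \qquad\text{for }|x|\le1/\eta_j.
  \end{equation}
 \end{step}

 \begin{step}[The energy of the comparison map]
  Let $G_j(z):=B_{r_j}\cup B_{r_j}(-\eps_jz)$. Minimality in~$B_{r_j}$
  and~\eqref{sandwich} give
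  \[
   \eta_j^{-2}\int_{B_{r_j}}e_j\le\int_{\R^3}I_j(z)\d z,
   \qquad I_j(z):=\eta_j^{-2}\|D^z_{\eps_j}\xi_j\|^2_{z,\,G_j(z)}.
  \]
  We estimate $I_j$ by applying Lemma~\ref{lem:dq}(ii) to $\xi_j=p_j+q_j$. For
  $0\le s\le1$, the set $G_j(z)+s\eps_jz$ is the union of two balls of
  radius~$r_j$, centred within distance $\eps_j|z|$ of the origin. For
  fixed~$z$ and large~$j$ these balls lie in $B_{r_j+2\lambda_j}$, because
  $\eps_j/\lambda_j\to0$. Hence \eqref{strong} implies
  \[
   \limsup_{j\to\infty}I_j(z)\le\|(\nabla w)z\|^2_{z,B_r}
   \qquad\text{for a.e.\ }z.
  \]
  Next we dominate~$I_j$. If $\eps_j|z|\le1/\eta_j$, then \eqref{bounded}
  applies to both balls and gives $I_j(z)\lesssim C_\zeta\,g(z)(1+|z|^2)$. If
  $\eps_j|z|>1/\eta_j$, we use only that $\xi_j$ takes values in the bounded
  set~$\QQ$:
  \[
   I_j(z)\lesssim g(z)(\eps_j\eta_j)^{-2}\le g(z)|z|^2.
  \]
  By~\eqref{K4}, the reverse Fatou lemma applies, and we obtain
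  \begin{equation}\label{upper}
   \limsup_{j\to\infty}\eta_j^{-2}\int_{B_{r_j}}e_j
   \le\int_{B_r}W(\nabla v+\nabla\zeta)
   \qquad\text{for all }\zeta\in C_c^\infty(B_{1/2},T).
  \end{equation}
 \end{step}

 \begin{step}[Conclusion]
  Take $G=B_s$ in~\eqref{lower} and let $s\uparrow r$. Comparing
  with~\eqref{upper}, we find
  $\int_{B_r}W(\nabla v)\le\int_{B_r}W(\nabla v+\nabla\zeta)$ for all~$\zeta$.
  So $v$ solves the system in~\eqref{C2}. Also, $\int_{B_1}W(\nabla v)\le1$ by
  \eqref{contra} and~\eqref{lower}. Next take
  $G=B_s\setminus\overline B_\theta$ in~\eqref{lower}, let $s\uparrow r$, and
  subtract the result from~\eqref{upper} with $\zeta=0$. Together with
  \eqref{contra} and~\eqref{C2}, this gives
  \[
   \theta^2\le\limsup_{j\to\infty}\eta_j^{-2}\int_{B_\theta}e_j
   \le\int_{B_\theta}W(\nabla v)\le C_L\theta^3,
  \]
  which contradicts the choice of~$\theta$.\qedhere
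 \end{step}
\end{proof}

\subsection{Proof of Theorems~\ref{th:A} and~\ref{th:B}}

\begin{proof}[Proof of Theorem~\ref{th:A}]
 By scaling, we take $B_{r_0}(x_0)=B_1$. Write $e:=e_\eps(u)$ and
 \[
  V(x,t):=\fint_{B_t(x)}\Big|u-\fint_{B_t(x)}u\Big|^2\le\omega(x,t).
 \]
 With $\theta$ and $\delta$ from Lemma~\ref{lem:decay}, set
 \[
  t_k:=\frac{\delta\theta^k}{16},\qquad\eta_k:=\delta\theta^{k/2},\qquad
  R_k:=\frac12+\frac{2^{-k}}8\qquad(k\ge0).
 \]
 If $x\in B_{3/4}$ and $x+\eps z\notin B_1$, then $|z|\ge1/(4\eps)$, and so
 $|D_\eps^zu(x)|\lesssim1/\eps\le4|z|$. Therefore
 \begin{equation}\label{start}
  \int_{B_{3/4}}e\le F_\eps(u,B_1)+C\int_{|z|\ge1/(4\eps)}g(z)|z|^2\d z
  \le\eta_0^2t_0,
 \end{equation}
 provided $\eta$ and $\eps_*\le1/4$ are small enough. This fixes $\eta$
 and~$\eps_*$.

 \setcounter{step}{0}
 \begin{step}[Radii $t\ge\eps$]
  Let $N\ge0$ be the first index with $\delta t_N<\eps$. We claim that
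  \begin{equation}\label{induction}
   \int_{B_{t_k}(x)}e\le\eta_k^2t_k=16\,\delta\,t_k^2
   \qquad\text{for }|x|\le R_k\text{ and }0\le k\le N.
  \end{equation}
  For $k=0$ this follows from~\eqref{start}. Suppose it holds for some $k<N$.
  Since $t_k/\eta_k\le2^{-k}/16=R_k-R_{k+1}$, Lemma~\ref{lem:decay} applies,
  with radius~$t_k$ and parameter~$\eta_k$, at every centre in
  $\overline B_{R_{k+1}}$. As $\theta^2\eta_k^2t_k=\eta_{k+1}^2t_{k+1}$, it
  gives the claim for $k+1$.

  Let $x\in B_{1/2}$ and $\eps\le t\le1/4$. If $t\le t_0$, the largest $k\le N$
  with $t_k\ge t$ satisfies $t_k\le t/\min\{\theta,\delta\}$, so
  \eqref{induction} gives $\int_{B_t(x)}e\lesssim t^2$. If $t>t_0$, the same
  bound follows from~\eqref{start}. By~\eqref{Poincare}, we conclude that
  $V(x,t)\lesssim t$.
 \end{step}

 \begin{step}[Radii $t<\eps$]
  Let $x\in B_{1/2}$. Step~1 and Lemma~\ref{lem:Lip} give, respectively,
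  \[
   V(x,t)\le(\eps/t)^3\,V(x,\eps)\lesssim\eps^4/t^3
   \qquad\text{and}\qquad V(x,t)\lesssim t^2/\eps^2.
  \]
  Multiplying the first bound by the square of the second, we get
  $V(x,t)^3\lesssim t$.
 \end{step}

 Thus $V(x,t)\lesssim t^{1/3}$ for all $x\in B_{1/2}$ and $0<t\le1/4$, and
 \eqref{C3} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
 By minimality and Lemma~\ref{lem:dq}(ii) with $q=0$ and $G=\R^3$,
 \begin{equation}\label{global}
  \limsup_{\eps\to0}E_\eps(u_\eps)\le\limsup_{\eps\to0}E_\eps(w)
  \le\int_{\R^3}W(\nabla w)\qquad\text{for all }w\in\A_0.
 \end{equation}
 Taking $w=\ubd$, we see that the energies are bounded. By~\eqref{pointwise},
 $\nabla(\varphi_\eps*u_\eps)$ is bounded in $L^2(\R^3)$ and
 $\varphi_\eps*u_\eps-u_\eps\to0$ in~$L^2(\R^3)$. So, along a subsequence,
 $u_\eps\to u_0$ in $L^2_{\mathrm{loc}}(\R^3)$ with $\nabla u_0\in L^2(\R^3)$.
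 We have $u_0=\ubd$ outside~$\Omega$ and, by~\eqref{nondeg}, $u_0\in\NN$ a.e.\
 in~$\Omega$. Thus $u_0\in\A_0$. Lemma~\ref{lem:dq}(i) with $G=\R^3$
 and~\eqref{global} show that $u_0$ minimises~$E_0$.

 Given $x_0\in\Omega\setminus S[u_0]$, choose a ball
 $B=B_{r_0}(x_0)\subseteq\Omega$ with $\int_BW(\nabla u_0)<\eta^2r_0$. Use
 \eqref{global} with $w=u_0$, and Lemma~\ref{lem:dq}(i) with
 $G=\R^3\setminus\overline B$:
 \[
  \limsup_{\eps\to0}F_\eps(u_\eps,B)
  \le\limsup_{\eps\to0}\Big(E_\eps(u_\eps)
   -\int_{\R^3\setminus\overline B}e^\nl_\eps(u_\eps)\Big)
  \le\int_BW(\nabla u_0)<\eta^2r_0.
 \]
 By Theorem~\ref{th:A}, the maps $u_\eps$ are bounded in
 $C^{1/6}(B_{r_0/2}(x_0))$ for small~$\eps$. They converge to~$u_0$ in~$L^2$,
 so by the Arzel\`a--Ascoli theorem they converge uniformly on that ball.
\end{proof}

\section{Boundary conditions of finite thickness}

Canevari and Taylor also consider data prescribed only on a layer
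$\Omega_\eps\setminus\Omega$, where $\Omega_\eps\supseteq\Omega$ is open. Let
$\tilde E_\eps$ be the functional~\eqref{meanfield} with the double integral
restricted to $\Omega_\eps\times\Omega_\eps$. Let $\tilde u_\eps$ minimise it
among the restrictions to~$\Omega_\eps$ of maps in~$\A$, and put
$d_\eps:=\dist(\Omega,\R^3\setminus\Omega_\eps)$.

\begin{theorem}
 The conclusion of Theorem~\ref{th:A} holds for $\tilde u_\eps$ on every ball
 $B_{r_0}(x_0)\subseteq\Omega$ with $\eps<\eps_*r_0$. The conclusion of
 Theorem~\ref{th:B} holds for $\tilde u_\eps$ provided that
 \begin{equation}\label{layer}
  \tau_\eps:=\eps^{-2}\int_{|z|\ge d_\eps/\eps}g(z)\d z\to0
  \qquad\text{as }\eps\to0.
 \end{equation}
\end{theorem}

This contains the results of~\cite[Section~5]{CT}. There it is assumed that
$\int g|z|^q<+\infty$ and that $d_\eps$ is at least a multiple of~$\eps^\beta$,
with $q(1-\beta)>7/2$. In that case $\tau_\eps=O(\eps^{q(1-\beta)-2})$.

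\begin{proof}
 The value $\tilde E_\eps(u)$ is that of~\eqref{meanfield} at the extension
 of~$u$ by $0\in\QQ$. Hence the extension of $\tilde u_\eps$ by zero is a local
 minimiser of $E_\eps$ in~$\Omega$, and Theorem~\ref{th:A} applies to it.

 For the second statement, extend $\tilde u_\eps$ by~$\ubd$ instead. On~$\A$,
 the difference $\tilde E_\eps(u)-E_\eps(u)$ equals a constant plus
 \[
  \eps^{-2}\int_\Omega\int_{\R^3\setminus\Omega_\eps}
  K_\eps(x-y)u(x)\cdot\ubd(y)\d y\d x,
 \]
 and this integral term is $O(\tau_\eps)$ uniformly in~$u$. By~\eqref{layer},
 $E_\eps(\tilde u_\eps)\le\inf_{\A}E_\eps+o(1)$, so \eqref{global} holds
 for~$\tilde u_\eps$. The proof of Theorem~\ref{th:B} used minimality only
 through \eqref{global} and the H\"older estimate, so it applies unchanged.
\end{proof}

\end{document}
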